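\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Can}{2^{\mathbb{N}}}
\newcommand{\ep}{\varepsilon}
\newcommand{\Sig}{\boldsymbol{\Sigma}^1_2}
\newcommand{\Pii}{\boldsymbol{\Pi}^1_2}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\pr}{pr}

\begin{document}
\title{Sets and measures with prescribed exceptional projections}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 28A80, 03E15; Secondary 28A78, 34D08.}
\keywords{Marstrand's theorem, exceptional directions, universal sets of directions, projective hierarchy, Perron exponents}

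\begin{abstract}
We study the converse of Marstrand's projection theorem. We characterize the sets of directions in which a planar measure can lose more than half of its dimension. For compact sets of directions the criterion is a Dini condition. We also construct compact sets whose projections have a prescribed Hausdorff dimension in every direction. Our main result is that the converse problem for sets has no simple solution: it is a complete $\Sigma^1_2$ problem to decide whether a two-valued function of the direction is the dimension of the projections of a compact set. It is at least as hard to decide whether a $G_\delta$ set of directions fails to be Bourgain universal in the sense of Fiedler and Stull. The same obstruction applies to the Perron exponents of linear differential systems with bounded coefficients, for which we also prove a Darboux theorem.
\end{abstract}

\maketitle

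\section{Introduction}

The dimension of orthogonal projections is one of the oldest themes of fractal geometry. It takes the same value in almost every direction, and sharp bounds are known for the dimension of the set of exceptional directions. We are interested in the converse problem: which sets of directions can be exceptional, and which functions of the direction can occur? For measures, we answer the first question below the threshold of half the dimension. For sets, we realize a large class of functions, and we prove that no criterion of lower descriptive complexity than the second question itself can answer it.

\medskip

We begin with the quantities involved. Throughout, $\dim$ is the Hausdorff dimension.

\begin{definition}
Directions are the points of $\T=\R/\pi\Z$. We put $e_\theta=(\cos\theta,\sin\theta)$ and denote by $p_\theta$ the orthogonal projection onto $\R e_\theta$. For a non-empty set $E\subset\R^2$ and a finite non-zero Borel measure $\mu$, we set
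$$D_E(\theta)=\dim p_\theta E,\qquad \dim\mu=\inf\{\dim B:\ B\text{ Borel},\ \mu(B)>0\}.$$
\end{definition}

Marstrand \cite{Ma} proved that $D_E=\min(1,\dim E)$ almost everywhere when $E$ is analytic. After the work of Kaufman \cite{Ka}, Bourgain \cite{Bo} and Oberlin \cite{Ob}, Ren and Wang \cite{RW} obtained the sharp bound
$$\dim\{D_E<u\}\le\max(2u-\dim E,0)\qquad(0\le u\le\min(1,\dim E)).$$
We refer to \cite{F3} for a survey.

Less is known in the converse direction. Sets with many exceptional directions were constructed in \cite{Ma,KM}, and Greenberg and Turetsky \cite{GT} found a set of dimension $1$ with $D_E=0$ in every hyperarithmetic direction. The projections themselves can be prescribed up to null sets in almost every direction \cite{F1}, and their Assouad dimension can be any upper semicontinuous function with values in $[0,1]$ \cite{FK}. Fiedler and Stull \cite{FS} formulated the converse problem for sets of directions: given $\Theta\subset\T$, is some analytic set exceptional in all directions of $\Theta$? For the threshold of Bourgain and Oberlin they introduced the following notion.

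\begin{definition}
A set $\Theta\subset\T$ is Bourgain universal if, for every non-empty analytic set $E\subset\R^2$, there is $\theta\in\Theta$ with $D_E(\theta)\ge\frac12\dim E$.
\end{definition}

They constructed such a set of lower box dimension zero. Sufficient conditions on fractal sets of directions for the full conclusion of Marstrand's theorem are given in \cite{CSWZ}. To our knowledge, no necessary and sufficient condition was available for any of these problems.

\medskip

Our first result gives one for measures. It involves covers at doubly exponential scales, a weighted form of those used by Hyllengren \cite{Hy} in value distribution theory.

\begin{definition}\label{defsparse}
A set $\Theta\subset\T$ is sparse if there is a countable indexed family of arcs $I$, of lengths $0<|I|\le e^{-1}$, with masses $m_I\ge0$, such that
\begin{equation}\label{budget}
\sum_{e^{-2T}<|I|\le e^{-T}}m_I\le1\quad\text{for all }T\ge1,
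\end{equation}
and $\sum_{I\ni\theta}m_I=+\infty$ for every $\theta\in\Theta$.
\end{definition}

\begin{theorem}\label{thmeasure}
For every $\Theta\subset\T$, the following are equivalent.
\begin{enumerate}
\item $\Theta$ is sparse.
\item There is a finite measure $\mu$ on $\R^2$ with $\dim p_\theta\mu<\frac12\dim\mu$ for all $\theta\in\Theta$.
\item There is a compactly supported probability measure $\mu$ with $\dim\mu=1$ such that, for all $\theta\in\Theta$, $p_\theta\mu$ is carried by a set of dimension at most $1/4$.
\end{enumerate}
If $\Theta$ is compact, these properties fail if and only if $\Theta$ carries a probability measure $\nu$ such that
\begin{equation}\label{dini}
\sum_{k\ge0}\ \sup\big\{\nu(I):\ I\text{ an arc},\ |I|\le e^{-2^k}\big\}<+\infty .
\end{equation}
\end{theorem}

We shall also see that a set which is not sparse is Bourgain universal (Corollary \ref{corsparse}).

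Next we prescribe the whole function $D_E$. Let $\mathcal H^h$ be the Hausdorff measure associated with $h(r)=1/\log\log(1/r)$.

\begin{theorem}\label{thprescribe}
Let $0<t\le1$, and let $f:\T\to[0,t]$ satisfy $\mathcal H^h(\{f<t\})=0$. There is a compact set $E\subset\R^2$ with $D_E=f$ if and only if $\{f\le s\}$ is a $G_\delta$ set for every $s$. One can then take $\dim E=t$.
\end{theorem}

The gauge $h$ cannot be replaced by $h^{1+\ep}$. Indeed, a homogeneous Cantor set $K$ with about $k^{1+\ep/2}$ well separated arcs of length $e^{-2^k}$ at step $k$ is null for $h^{1+\ep}$, and its natural measure satisfies \eqref{dini}. So $K$ is Bourgain universal, and $1-\mathbf 1_K$ is not of the form $D_E$.

One might hope that a finer condition of this kind describes all the functions $D_E$. Our main theorem shows that this is impossible, already for two-valued functions. Recall that a set is $\Sig$ if it is a projection of a coanalytic set, and $\Pii$ if its complement is $\Sig$.

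\begin{theorem}\label{thmain}
Let $S\subset\Can$ be a $\Sig$ set. There is a $G_\delta$ subset of $\Can\times\T$, with sections $\Theta_z$, for which the following are equivalent. Here $f_z=1/4$ on $\Theta_z$ and $f_z=1$ elsewhere.
\begin{enumerate}
\item $z\in S$.
\item $f_z=D_E$ for some compact set $E\subset\R^2$.
\item $f_z=D_E$ for some analytic set $E\subset\R^2$.
\item $\Theta_z$ is not Bourgain universal.
\item $\Theta_z$ is sparse.
\end{enumerate}
\end{theorem}

For any Borel family of functions, property (2) defines a $\Sig$ set of parameters (Lemma \ref{lemcompact}), so the theorem is optimal. Now take a set $S$ which is not $\Pii$. It follows that \emph{no condition which is $\Pii$ along Borel families characterizes the functions $D_E$, or the sets which are not Bourgain universal}.

This rules out the usual criteria. The statement that $\Theta_z$ carries a measure with a given Borel property, such as a Frostman bound, finite energy or \eqref{dini}, is analytic in $z$. Hence no countable Boolean combination of such conditions solves either problem. In particular, the last assertion of Theorem \ref{thmeasure} is false for $G_\delta$ sets. Complete $\Sig$ sets were found in harmonic analysis by Becker, Kahane and Louveau \cite{BKL}.

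\medskip

The same sets $\Theta_z$ settle another description problem. Consider a system $\dot x=A(t)x$ in $\R^n$, $n\ge2$, with piecewise continuous coefficients on $[0,+\infty)$, and its fundamental matrix $X(t)$, $X(0)=\mathrm{Id}$. Its Perron exponent is the function
$$\pi_A(\xi)=\liminf_{t\to+\infty}\frac1t\log|X(t)\xi|,\qquad\xi\neq0.$$
These functions have been studied since the work of Izobov \cite{Iz}. When unbounded coefficients are allowed they are completely described \cite{Ga,BB}. For bounded coefficients, their sets of values were described by Barabanov \cite{Ba}, but to our knowledge the functions themselves were not. We identify $\R^2$ with a coordinate plane of $\R^n$.

\begin{theorem}\label{thperron}
Let $g_z(\xi)=-1$ if $\xi\in\R e_\theta$ for some $\theta\in\Theta_z$, and $g_z(\xi)=0$ otherwise. Then $g_z=\pi_A$ for some bounded $A$ if and only if $z\in S$.
\end{theorem}

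There is one more obstruction for Perron exponents. By Theorem \ref{thprescribe}, it has no counterpart for the functions $D_E$.

\begin{theorem}\label{thdarboux}
Let $A$ be bounded, and suppose that $\{\pi_A\le a\}$ is dense in a non-empty open set $U\subset\R^n\setminus\{0\}$. Then $\pi_A$ takes on $U$ every value in $(a,\sup\pi_A]$.
\end{theorem}

\begin{remark}
Our results on sets of directions concern the threshold $\frac12\dim E$. We do not settle the question of \cite{FS} at the threshold $\min(1,\dim E)$, where the argument of Section \ref{secsparse} does not apply.
\end{remark}

Three questions remain.

\medskip
{\bf Question 1:} Does Theorem \ref{thmain} hold with (4) replaced by the failure of universality at the threshold $\min(1,\dim E)$?

\smallskip
{\bf Question 2:} Does every compact Bourgain universal set carry a measure satisfying \eqref{dini}?

\smallskip
{\bf Question 3:} What replaces sparseness for projections of $\R^n$ onto $m$-planes?

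\medskip

Section \ref{secprel} collects preliminary facts, and Section \ref{secsparse} shows that exceptional directions form a sparse set. Section \ref{secblock} contains a Cantor construction, from which Theorems \ref{thmeasure} and \ref{thprescribe} are deduced in Sections \ref{secmeasure} and \ref{secset}. The core of the paper is Section \ref{sectree}, where we encode $\Sig$ sets by a covering problem and prove Theorem \ref{thmain}. Perron exponents are treated in Section \ref{secperron}.

\section{Notation and preliminary results}\label{secprel}

The distance in $\T$ is written $|\theta-\theta'|$. For $\omega\in\Can$, $\omega|k$ is the word formed by the first $k$ digits of $\omega$. The cylinder of a word $u$ is $[u]$, and $\pr$ is the projection of a product onto its first factor.

We use two standard facts on dimension \cite{F2,Mat}. First, $\dim\mu$ is the essential infimum of the lower local dimension of $\mu$. Second, an analytic set of dimension greater than $t>0$ contains the support of a probability measure with $\mu(B(x,r))\le Cr^t$ for all $x$ and $r$ (Frostman's lemma).

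From \cite{Ke} we use that every analytic subset of a Polish space $Z$ is the projection of a $G_\delta$ subset of $Z\times\Can$. We also need the following consequence of the Jankov--von Neumann uniformization theorem and Lusin's theorem.

\begin{proposition}\label{propunif}
Let $R\subset\Can\times\Can$ be a Borel set with $\pr R=\Can$, let $\mu$ be a finite Borel measure on $\Can$, and let $\ep>0$. There is a compact set $L\subset R$ with $\mu(\Can\setminus\pr L)<\ep$.
\end{proposition}

The first part of the next lemma is standard, see \cite{MM}. The second is the device used in \cite{Ja,BS} to realize a multifractal spectrum as a supremum of simple ones.

\begin{lemma}\label{lemcompact}
\begin{enumerate}
\item For every $s\ge 0$, the pairs $(E,\theta)$ with $E$ compact and $D_E(\theta)\le s$ form a $G_\delta$ set.
\item Given compact sets $E_n$, there is a compact set $E$ with $D_E=\sup_nD_{E_n}$ and $\dim E=\sup_n\dim E_n$.
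\end{enumerate}
\end{lemma}

\begin{proof}
One has $D_E(\theta)\le s$ if and only if, for every $n$, finitely many open intervals $J$ with $\sum|J|^{s+1/n}<1/n$ cover $p_\theta E$. For fixed $n$ this condition is open. For (2), put a homothetic copy of $E_n$ in $B(0,1/n)$ and add the origin.
\end{proof}

Multiplying the masses by a constant, we see that any finite bound may replace $1$ in \eqref{budget}. Multiplying the masses of the $n$-th family by $2^{-n}$, we see that \emph{a countable union of sparse sets is sparse}. Note also that the arcs longer than a given $\delta>0$ have finite total mass.

\begin{lemma}\label{lemdini}
A compact set $\Theta$ is sparse if and only if it carries no probability measure satisfying \eqref{dini}.
\end{lemma}

\begin{proof}
Under \eqref{budget} and \eqref{dini}, the function $\sum m_I\mathbf 1_I$ is $\nu$-integrable. So $\nu$ vanishes on sparse sets.

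Conversely, suppose that the series \eqref{dini} diverges for every probability measure $\nu$ on $\Theta$. For $k\ge1$, let $\mathcal I_k$ be a finite family of open arcs of length $2e^{-2^k}$ such that every arc of length $e^{-2^k}$ lies in one of them. The maps $\nu\mapsto\max_{I\in\mathcal I_k}\nu(I)$ are lower semicontinuous. By compactness, for every $k_0$ there is $k_1$ such that
$$\sum_{k=k_0}^{k_1}\max_{I\in\mathcal I_k}\nu(I)>1\qquad\text{for all such }\nu.$$
Only finitely many arcs are involved. The minimax theorem therefore gives probability vectors $(m_I)_{I\in\mathcal I_k}$, $k_0\le k\le k_1$, such that $\sum_{k=k_0}^{k_1}\sum_{I\in\mathcal I_k}m_I\mathbf 1_I\ge1$ on $\Theta$. Doing this on consecutive blocks of indices $k$ shows that $\Theta$ is sparse.
\end{proof}

\section{Sparseness of the exceptional directions}\label{secsparse}

The next proof refines the classical count of the intersections of strips in two directions.

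\begin{proposition}\label{propsparse}
Let $\mu$ be a probability measure on $\R^2$ with $\mu(B(x,r))\le Cr^t$ for all $x$ and $r$. Then $\{\theta:\dim p_\theta\mu<t/2\}$ is sparse.
\end{proposition}

\begin{proof}
It suffices to treat $\Theta=\{\theta:\dim p_\theta\mu<u\}$ for $0<u<t/2$. Choose $q>1$ and $\ep\in(0,1)$ with $\eta=t(1-\ep)-2qu>0$. Put $\delta_k=e^{-q^k}$ and
$$H_k(\theta)=\big\{x:\ \mu\{y:|p_\theta(x-y)|\le\delta_k\}\ge\delta_k^{qu}\big\},\qquad m_k(\theta)=\mu(H_k(\theta)).$$
If $x\notin H_k(\theta)$ and $\delta_{k+1}<r\le\delta_k$, then $p_\theta\mu(B(p_\theta x,r))<\delta_{k+1}^u<r^u$. By the Borel--Cantelli lemma,
\begin{equation}\label{diverge}
\sum_km_k(\theta)=+\infty\qquad\text{for every }\theta\in\Theta.
\end{equation}

A subset of $p_\theta H_k(\theta)$ whose points are more than $2\delta_k$ apart has at most $\delta_k^{-qu}$ elements. So $H_k(\theta)$ is covered by at most $\delta_k^{-qu}$ strips of width $4\delta_k$ orthogonal to $e_\theta$. Two such strips making an angle at least $\delta_k^\ep$ meet in a set of diameter $O(\delta_k^{1-\ep})$. Therefore
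$$\mu(H_k(\theta)\cap H_k(\theta'))\le C'\delta_k^\eta\qquad\text{if }|\theta-\theta'|\ge\delta_k^\ep.$$
For $\delta_k^\ep$-separated directions $\theta_1,\dots,\theta_N$, inclusion and exclusion gives
$$\sum_im_k(\theta_i)\le1+C'N^2\delta_k^\eta.$$
Suppose that $k$ is large and that $m_k(\theta_i)>k^{-2}$ for all $i$. Then $N<3k^2$, since otherwise the inequality would fail for $3k^2$ of these directions. Hence $\sum_im_k(\theta_i)\le2$.

For each large $k$, divide $\T$ into equal arcs $I$ of length between $\delta_k^\ep$ and $2\delta_k^\ep$. Put $m_I=\sup_Im_k$ if this number exceeds $k^{-2}$, and $m_I=0$ otherwise. The arcs fall into three classes, none containing two adjacent arcs, so their total mass is at most $6$. A bounded number of values of $k$ contribute to each sum in \eqref{budget}. Finally $m_I\ge m_k(\theta)-k^{-2}$ for $\theta\in I$, and \eqref{diverge} concludes the proof.
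\end{proof}

\begin{corollary}\label{corsparse}
For every finite measure $\mu$ and every analytic set $E$, the sets $\{\theta:\dim p_\theta\mu<\frac12\dim\mu\}$ and $\{D_E<\frac12\dim E\}$ are sparse.
\end{corollary}

\begin{proof}
If $0<t<\dim\mu$, then $\mu$ is a countable sum of restrictions $\mu_i$ with $\mu_i(B(x,r))\le C_ir^t$, and $\dim p_\theta\mu=\inf_i\dim p_\theta\mu_i$. If $0<t<\dim E$, a measure $\mu$ given by Frostman's lemma satisfies $\dim p_\theta\mu\le D_E(\theta)$. In both cases, apply Proposition \ref{propsparse} and let $t$ increase to the dimension along a sequence.
\end{proof}

\section{A Cantor measure with thin projections in chosen directions}\label{secblock}

We use a construction of Venetian blind type. Let $0<\alpha\le1$, and let $(\ell_k)_{k\ge0}$ satisfy $\ell_0\ge1$ and $\ell_k\ge2\ell_{k-1}$. Put
$$\delta_k=e^{-\ell_k},\qquad M_k=\big\lfloor k^{-3}e^{\alpha(\ell_k-\ell_{k-1})}\big\rfloor.$$
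Fix $k_0\ge4$ so large that $M_k\ge2$ for $k\ge k_0$. For these $k$, put $\sigma_k=\delta_{k-1}/M_k$ and $N_k=M_{k_0}\cdots M_k$. Then
\begin{equation}\label{sizes}
\sigma_k\ge k^3\delta_k,\qquad N_k\le e^{\alpha\ell_k},\qquad\log N_k=(\alpha-o(1))\ell_k.
\end{equation}

Let $j_k$, $k\ge k_0$, be independent and uniform in $\{0,\dots,M_k-1\}$. Let $v_k$ be a unit vector depending only on $j_{k_0},\dots,j_{k-1}$. We denote by $E$ the compact set of values of
$$x=\sum_{k\ge k_0}j_k\sigma_kv_k,$$
and by $\mu$ the law of $x$. Fixing $j_{k_0},\dots,j_k$ defines a \emph{piece} of generation $k$. The terms of index greater than $k$ have a sum of norm at most $2\delta_k$.

\begin{lemma}\label{lemblock}
\begin{enumerate}
\item $\dim E\le\alpha$.
\item Let $P$ be the identity or one of the maps $p_\theta$. If $|Pv_k|\ge1/(2k)$ for all $k\ge k_0$ and all values of the indices, then $\dim P\mu\ge\alpha$.
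\item Let $E_\theta$ be the set of values of $x$ for which $|p_\theta v_k|\le2\delta_k$ for infinitely many $k$. Then $\dim p_\theta E_\theta\le\limsup_k\ell_{k-1}/\ell_k$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) There are $N_k\le\delta_k^{-\alpha}$ pieces of generation $k$, each of diameter at most $4\delta_k$.

(2) If the indices of $x$ and $x'$ first differ at rank $i$, then
\begin{equation}\label{separation}
|Px-Px'|\ge|j_i-j_i'|\frac{\sigma_i}{2i}-4\delta_i>\delta_i.
\end{equation}
Let $J$ be a ball of diameter $\rho\in(\delta_k,\delta_{k-1}]$, with $k$ large. By \eqref{separation}, $P^{-1}J$ meets at most one piece of generation $k-1$, and at most $1+10k\rho/\sigma_k$ pieces of generation $k$. For $0<s<\alpha$ and $k$ large, \eqref{sizes} gives
$$P\mu(J)\le\frac1{N_k}+\frac{10k}{N_{k-1}}\,\frac{\rho}{\delta_{k-1}}\le\delta_k^s+\delta_{k-1}^s\Big(\frac\rho{\delta_{k-1}}\Big)^s\le2\rho^s.$$

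(3) A piece of generation $k-1$ on which $|p_\theta v_k|\le2\delta_k$ projects into an interval of length $6\delta_k$. There are at most $e^{\ell_{k-1}}$ such pieces, and $\sum_ke^{\ell_{k-1}}\delta_k^s$ converges when $s>\limsup\ell_{k-1}/\ell_k$.
\end{proof}

\section{Prescription of the exceptional directions of a measure}\label{secmeasure}

We prove Theorem \ref{thmeasure}. Clearly (3) implies (2), and (2) implies (1) by Corollary \ref{corsparse}. The last assertion is Lemma \ref{lemdini}. It remains to show that (1) implies (3).

Let $\Theta$ be sparse, and take $\alpha=1$ and $\ell_k=4^k$ in Section \ref{secblock}. For $k>k_0$, partition $\T$ into equal half-open arcs $J$ of length between $\delta_k$ and $2\delta_k$. Let $m'_J$ be one quarter of the total mass of the arcs $I$ of Definition \ref{defsparse} which meet $J$ and satisfy $\delta_{k+1}<|I|\le\delta_k$. These arcs have total mass at most $2$, and each meets at most two arcs $J$. Hence $\sum_Jm'_J\le1$. If $J_k(\theta)$ is the arc containing $\theta$, then
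$$\sum_km'_{J_k(\theta)}=+\infty\qquad\text{for every }\theta\in\Theta.$$

Choose $v_k$ as a function of $j_{k-1}$ alone, so that for each $J$, with centre $\phi$, it is orthogonal to $e_\phi$ for at least $\lfloor m'_JM_{k-1}\rfloor$ values of $j_{k-1}$. The vector $v_{k_0}$ is arbitrary. By Lemma \ref{lemblock}, $\dim\mu=1$.

Let $\theta\in\Theta$. The events $\{|p_\theta v_k|\le2\delta_k\}$ are independent, with probabilities at least $m'_{J_k(\theta)}-1/M_{k-1}$. Since $\sum1/M_k<+\infty$, infinitely many of them occur almost surely. So $p_\theta\mu$ is carried by $p_\theta E_\theta$, which has dimension at most $1/4$. \qed

\section{Prescription of the dimension of the projections of a compact set}\label{secset}

\begin{proposition}\label{propblock}
Let $\alpha$ and $(\ell_k)$ be as in Section \ref{secblock}, let $(\theta_k)$ be a sequence of directions, and let $F\ne\T$ be a non-empty compact subset of $\T$. There is a compact set $E$ of dimension $\alpha$ such that $D_E=\alpha$ on $F$, and
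$$D_E(\theta)\le\limsup_k\ell_{k-1}/\ell_k$$
for every $\theta\notin F$ satisfying $|\theta-\theta_k|\le2\delta_k$ for infinitely many $k$.
\end{proposition}

\begin{proof}
Fix $\theta_*\notin F$ and take $k_0\ge1/\dist(\theta_*,F)$. Put $\phi_k=\theta_k$ if $\dist(\theta_k,F)\ge1/k$, and $\phi_k=\theta_*$ otherwise. Let $v_k$ be a fixed unit vector orthogonal to $e_{\phi_k}$, so that $|p_\theta v_k|=|\sin(\theta-\phi_k)|$.

For $\theta\in F$ this is at least $1/(2k)$, and parts (1) and (2) of Lemma \ref{lemblock} apply. If $\theta\notin F$, then $\phi_k=\theta_k$ for all large $k$ such that $|\theta-\theta_k|\le2\delta_k$. When there are infinitely many such $k$, we get $E_\theta=E$, and part (3) applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thprescribe}]
The condition is necessary by Lemma \ref{lemcompact}. Suppose that it holds. There are arcs $J_1,J_2,\dots$, of positive non-increasing lengths, which cover every point of $\{f<t\}$ infinitely often and satisfy $\sum h(|J_k|)\le1$. Then $kh(|J_k|)\le1$ and $kh(|J_k|)\to0$. So the numbers
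$$c_k=\min_{i\ge k}\frac1i\log\log\frac1{|J_i|}$$
are at least $1$, non-decreasing and unbounded. Put $\ell_0=1$ and $\ell_k=e^{kc_k}$. Then $|J_k|\le\delta_k$ and $\ell_k/\ell_{k-1}\ge e^{c_k}\to+\infty$. Let $\theta_k$ be the centre of $J_k$.

For each rational $\alpha\in(0,t)$, write the $F_\sigma$ set $\{f>\alpha\}$ as a countable union of non-empty compact sets $F\neq\T$. Let $E_{\alpha,F}$ be given by Proposition \ref{propblock}. The function $D_{E_{\alpha,F}}$ equals $\alpha$ on $F$, vanishes on $\{f<t\}\setminus F$, and is at most $\alpha$ everywhere. Hence it is at most $f$, and the supremum of these countably many functions is $f$. We conclude with Lemma \ref{lemcompact}(2).
\end{proof}

\section{A complete covering problem in the binary tree}\label{sectree}

\begin{definition}
A selector is a sequence $(u_k)_{k\ge1}$ of binary words, where $u_k$ has length $k$. It covers $G\subset\Can$ if every $\omega\in G$ extends infinitely many $u_k$.

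A weight is a non-negative function $w$ on binary words whose sum over the words of any given length is at most $1$. It covers $G$ if $W(\omega)=\sum_{k\ge1}w(\omega|k)$ is infinite for every $\omega\in G$.
\end{definition}

These are analogues of the integral and fractional strategies in fire containment on trees \cite{CC}.

\begin{theorem}\label{thtree}
Let $S\subset\Can$ be a $\Sig$ set. There is a $G_\delta$ subset of $\Can\times\Can$, with sections $G_z$, such that some selector covers $G_z$ when $z\in S$, and no weight covers $G_z$ when $z\notin S$.
\end{theorem}

We first encode $S$ by a problem in which one label is chosen at each stage. We then build a subtree in which the limit on the total weight forces all branches to face the same choice of labels.

Fix a sequence $(i_j)_{j\ge1}$ of positive integers in which each positive integer occurs infinitely often. Put
$$\Lambda_j=\{0,1\}^{i_j},\qquad\mathbf A=\prod_{j\ge1}(\Lambda_j\cup\{*\}),\qquad[*]=\emptyset.$$
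A \emph{price} is a sequence of functions $\lambda_j:\Lambda_j\cup\{*\}\to[0,+\infty)$ with $\lambda_j(*)=0$ and $\sum_s\lambda_j(s)\le4$.

\subsection{Encoding by sequences of labels}

\begin{lemma}\label{lemlabels}
There is an analytic set $\mathcal A\subset\Can\times\mathbf A$ with the following properties.
\begin{enumerate}
\item If $z\in S$, there is $x\in\Can$ such that every $a\in\mathcal A_z$ satisfies $a_j=x|i_j$ for infinitely many $j$.
\item If $z\notin S$, then for every price there is $a\in\mathcal A_z$ with $\sum_j\lambda_j(a_j)<+\infty$.
\end{enumerate}
\end{lemma}

\begin{proof}
There is a $G_\delta$ set $R\subset(\Can)^3$ whose sections $R_z\subset\Can\times\Can$ satisfy
$$z\in S\iff\pr R_z\ne\Can.$$
We put $(z,a)$ in $\mathcal A$ if for every $m\ge1$ there is a compact set $L\subset R_z$ with
\begin{equation}\label{certificate}
\pr L\ \cup\ \bigcup_{j\ge m}[a_j]=\Can.
\end{equation}
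The condition $L\subset R_z$ is $G_\delta$ in $(z,L)$. Condition \eqref{certificate} says that each cylinder either meets $\pr L$ or is covered by finitely many $[a_j]$ with $j\ge m$. It is thus Borel in $(a,L)$, and $\mathcal A$ is analytic.

For (1), take $x\notin\pr R_z$. By \eqref{certificate}, $x\in[a_j]$ for arbitrarily large $j$.

For (2), fix a price. For each $i$, let $\mu_i$ be a cluster point of the sequence of those $\lambda_j$ for which $i_j=i$. We regard it as the measure on $\Can$ giving mass $\mu_i(s)$ to $s00\cdots$, for $s\in\{0,1\}^i$. Let $\mu$ be a weak cluster point of $(\mu_i)$. We claim that:

\smallskip
\emph{Given a clopen set $U$, $\ep>0$ and $j_0$, there are finitely many distinct indices $j>j_0$ and words $s_j\in\Lambda_j$ such that $\bigcup[s_j]=U$ and $\sum\lambda_j(s_j)\le\mu(U)+\ep$.}
\smallskip

Indeed, choose $i$ such that $U$ is a union of cylinders $[s]$ of length $i$ and $\mu_i(U)\le\mu(U)+\ep/2$. Then give each of these words $s$ its own index $j>j_0$, with $i_j=i$ and $\lambda_j(s)\le\mu_i(s)+2^{-i-1}\ep$.

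As $z\notin S$, Proposition \ref{propunif} gives compact sets $L_m\subset R_z$ with $\mu(\Can\setminus\pr L_m)<2^{-m}$. Write the open set $\Can\setminus\pr L_m$ as a disjoint union of clopen sets $U_{m,n}$, $n\ge1$. Apply the claim to the sets $U_{m,n}$ one after the other, with $\ep=2^{-m-n}$ and with $j_0$ larger than $m$ and than all the indices already used. Put $a_j=s_j$ at the indices obtained, and $a_j=*$ elsewhere. Then \eqref{certificate} holds with $L=L_m$ for every $m$, and $\sum_j\lambda_j(a_j)\le2$.
\end{proof}

\subsection{From weights to prices}

\begin{lemma}\label{lemtests}
There are a compact set $Y\subset\Can$ and a continuous map $\Phi:Y\to\mathbf A\times\Can$, $\Phi(\omega)=(a(\omega),y(\omega))$, with the following properties.
\begin{enumerate}
\item For every $(s_j)\in\prod_j\Lambda_j$, some selector covers the set of $\omega\in Y$ such that $a_j(\omega)=s_j$ for infinitely many $j$.
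\item For every weight $w$ there is a price such that each $(a,y)$ with $\sum_j\lambda_j(a_j)<+\infty$ equals $\Phi(\omega)$ for some $\omega\in Y$ with $W(\omega)<+\infty$.
\end{enumerate}
\end{lemma}

\begin{proof}
\emph{Construction.} We cut the digits of $\omega$ into consecutive stages $j=1,2,\dots$ Stage $j$ consists of three blocks, whose lengths do not depend on $\omega$.

The \emph{free block} has $r_j=i_j+j$ arbitrary digits.

The \emph{label block} has $i_j+2$ digits. The first is $y_j(\omega)$. If the second is $0$, then $a_j(\omega)=*$. Otherwise $a_j(\omega)$ is the word formed by the last $i_j$ digits.

To define the \emph{test block}, let $k$ be the position at which the label block ends. For $s\in\Lambda_j$, let $H_s$ be the set of all words of length $k$ whose $j$-th label is $s$. These sets are non-empty and disjoint. Enumerate the product $\prod_{s\in\Lambda_j}H_s$ as $\gamma_1,\dots,\gamma_N$. The test block has length $2^{N+1}$. For $1\le d\le N$, put
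$$V_d=\big\{v\in\{0,1\}^{2^{N+1}}:\ v_i=0\text{ for }d<i\le2^{d+1}\big\}.$$
If $a_j(\omega)=*$, the test block is arbitrary. If $\omega|k\in H_s$, we require that it belong to $V_d$ for some $d$ such that $\gamma_d(s)=\omega|k$.

Let $Y$ be the closed set of the $\omega$ obeying this rule at every stage.

\smallskip
\emph{Proof of (1).} At stage $j$, for each $d\le N$, list the $2^d$ words of length $d$ as $b_i$, $2^d<i\le2^{d+1}$. Define $u_{k+i}$ to be the concatenation
$$u_{k+i}=\gamma_d(s_j)\,b_i\,0^{i-d}.$$
The ranges of $i$ are disjoint for different $d$. The other words of the selector are arbitrary. If $\omega\in Y$ and $a_j(\omega)=s_j$, then $\omega$ extends one of the words just defined.

\smallskip
\emph{Proof of (2).} Consider stage $j$. For a word $h$ of length $k$ and $d\le N$, let $c(h,d)$ be the mean of $\sum_{i=1}^{2^{N+1}}w(h\,(v|i))$ for $v$ uniform in $V_d$. The probability that $v|i$ is a given word is at most $2^{-i}$ for $i\le d$, at most $2^{-d}$ for $d<i\le2^{d+1}$, and at most $2^{-d-(i-2^{d+1})}$ for larger $i$. These bounds add up to at most $1+2+1$. Since $w$ is a weight,
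\begin{equation}\label{four}
\sum_hc(h,d)\le4\qquad\text{for every }d.
\end{equation}
Put $\lambda_j(*)=0$ and
$$\lambda_j(s)=\max_{h\in H_s}\ \min\{c(h,d):\ \gamma_d(s)=h\}.$$
For each $s$, choose a word $h_s$ at which the maximum is attained. The family $(h_s)$ is one of the $\gamma_d$, and for this $d$ we have $\lambda_j(s)\le c(h_s,d)$ for all $s$. By \eqref{four}, $(\lambda_j)$ is a price.

Let $(a,y)$ satisfy $\sum\lambda_j(a_j)<+\infty$. We draw $\omega\in Y$ at random, block after block. The free blocks are uniform, and the label blocks encode $(a_j,y_j)$ in a fixed way. If $a_j=*$, the test block is uniform. Otherwise, given $h=\omega|k$, it is uniform in $V_d$, where $d$ minimizes $c(h,d)$ subject to $\gamma_d(a_j)=h$. Thus $\Phi(\omega)=(a,y)$.

We estimate the expectation of $W(\omega)$. If each word of a given length is a prefix of $\omega$ with probability at most $\ep$, this length contributes at most $\ep$. Hence the $j$-th free block contributes at most $2^{-r_{j-1}}$, where $r_0=0$, and the label block at most $(i_j+2)2^{-r_j}$. The test block contributes at most $2^{-r_j}$ if $a_j=*$. If $a_j\neq*$, conditioning on $h$ shows that it contributes at most $\lambda_j(a_j)$. All these series converge, so $W(\omega)<+\infty$ almost surely.
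\end{proof}

\begin{proof}[Proof of Theorem \ref{thtree}]
Write $\mathcal A$ as the projection of a $G_\delta$ set $\mathcal B\subset\Can\times\mathbf A\times\Can$. The set $\{(z,\omega):\omega\in Y,\ (z,\Phi(\omega))\in\mathcal B\}$ is $G_\delta$. Let $G_z$ be its sections.

If $z\in S$, take $x$ from Lemma \ref{lemlabels}(1). Lemma \ref{lemtests}(1), with $s_j=x|i_j$, gives a selector covering $G_z$.

If $z\notin S$ and $w$ is a weight, take the price given by Lemma \ref{lemtests}(2), then $a\in\mathcal A_z$ given by Lemma \ref{lemlabels}(2), then $y$ with $(z,a,y)\in\mathcal B$. We obtain $\omega\in G_z$ with $W(\omega)<+\infty$.
\end{proof}

\subsection{Proof of Theorem \ref{thmain}}

Put $\rho_k=e^{-4^k}$ and $\vartheta(\omega)=\sum_{k\ge1}\omega_k\rho_k\in\T$. Then
\begin{equation}\label{embed}
|\vartheta(\omega)-\vartheta(\omega')|\ \begin{cases}\le2\rho_{k+1}&\text{if }\omega|k=\omega'|k,\\ \ge\rho_k/2&\text{otherwise.}\end{cases}
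\end{equation}
So $\vartheta$ is a homeomorphism onto a compact set, which does not contain $\pi/2$. The sets $\Theta_z=\vartheta(G_z)$ are therefore the sections of a $G_\delta$ set.

\smallskip
(1) $\Rightarrow$ (2). Let $(u_k)$ be a selector covering $G_z$. Put $\theta_k=\vartheta(u_k00\cdots)$ and $\ell_k=4^{k+1}$. By \eqref{embed}, each $\theta\in\Theta_z$ satisfies $|\theta-\theta_k|\le2\delta_k$ for infinitely many $k$. Write $\T\setminus\Theta_z$ as a union of non-empty compact sets $F_n\ne\T$, $n\ge1$. Proposition \ref{propblock}, with $\alpha=1$, gives compact sets $E_n$ with $D_{E_n}=1$ on $F_n$ and $D_{E_n}\le1/4$ on $\Theta_z$. Let $E_0$ be a compact subset of dimension $1/4$ of the horizontal axis. Then $\sup_{n\ge0}D_{E_n}=f_z$, and Lemma \ref{lemcompact}(2) applies.

\smallskip
(2) $\Rightarrow$ (3) is trivial. Under (3), $\dim E\ge f_z(\pi/2)=1$, which gives (4). Corollary \ref{corsparse} gives (4) $\Rightarrow$ (5).

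\smallskip
(5) $\Rightarrow$ (1). Take arcs and masses as in Definition \ref{defsparse}. The arcs with $\rho_{k+1}/2\le|I|<\rho_k/2$ have total mass at most $3$. By \eqref{embed}, each of them meets $\vartheta([u])$ for at most one word $u$ of length $k$. Let $w(u)$ be one third of the total mass of those which meet $\vartheta([u])$. Then $w$ is a weight covering $G_z$, so $z\in S$ by Theorem \ref{thtree}. \qed

\section{Perron exponents of systems with bounded coefficients}\label{secperron}

\subsection{Proof of Theorem \ref{thperron}}

Suppose that $g_z=\pi_A$ with $\|A\|\le C$. Put $t_k=q^k$, where $q>1$ and $C(q-1)\le1/4$, and
$$Z_k=\{\theta:\ |X(t_k)e_\theta|\le e^{-t_k/2}\}.$$
The functions $\log|X(t)\xi|$ are $C$-Lipschitz in $t$, so each $\theta\in\Theta_z$ belongs to infinitely many $Z_k$. Since $g_z(e_{\pi/2})=0$, we have $|X(t_k)e_{\pi/2}|\ge e^{-t_k/4}$ for large $k$. For distinct $\theta,\theta'\in Z_k$, expanding $e_{\pi/2}$ in the basis $(e_\theta,e_{\theta'})$ gives $|\sin(\theta-\theta')|\le2e^{-t_k/4}$. Hence $Z_k$ lies in an arc of length $8e^{-t_k/4}$. Giving these arcs mass $1$, we see that $\Theta_z$ is sparse. Thus $z\in S$.

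\smallskip
Conversely, let $z\in S$ and let $(u_k)$ be a selector covering $G_z$. Write $G_z=\bigcap_{m\ge1}U_m$ with $U_m$ open. For $k=1,2,\dots$, we \emph{keep} $u_k$ if $[u_k]\subset U_{m+1}$, where $m$ is the number of previously kept prefixes of $u_k$. A sequence with infinitely many kept prefixes lies in every $U_m$. If $\omega\in G_z$ had exactly $m$ kept prefixes, any long enough $u_k$ extended by $\omega$ would be kept, which is absurd. So $G_z$ is exactly the set of sequences with infinitely many kept prefixes.

Choose smooth functions $\varphi,\psi\ge0$ supported in $(1/2,2)$, with $\varphi(s)\le s$ for $s\geq 0$, $\varphi(1)=1$, and $\psi=1$ on the support of $\varphi$. For a kept word $u_k$, let $T=4^k$, and let $\Pi$ be the orthogonal projection of $\R^n$ onto $\R e_{\theta_k}$, where $\theta_k=\vartheta(u_k00\cdots)$. Set
$$X(t)=e^{-T\varphi(t/T)}\,\Pi+e^{T\psi(t/T)}(\mathrm{Id}-\Pi)\qquad(T/2\le t\le2T).$$
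At all other times, set $X(t)=\mathrm{Id}$. Then $A=\dot XX^{-1}$ is smooth and bounded, and $-1\le\pi_A\le0$.

If $\omega$ extends the kept word $u_k$, then $|X(T)e_{\vartheta(\omega)}|\le e^{-T}+2e^T\rho_{k+1}\le3e^{-T}$. So $\pi_A=-1$ wherever $g_z=-1$.

Now let $\xi$ be a unit vector with $g_z(\xi)=0$. Then $|(\mathrm{Id}-\Pi)\xi|\ge\rho_k/4$ for all kept words $u_k$ with $k$ large. This follows from \eqref{embed} if $\xi=\pm e_{\vartheta(\omega)}$ for some $\omega$, and from the compactness of $\vartheta(\Can)$ otherwise. Since $\rho_k=e^{-T}$, we get $|X(t)\xi|\ge1/4$ for large $t$. Hence $\pi_A(\xi)=0$. \qed

\subsection{The Darboux theorem for Perron exponents}

We prove Theorem \ref{thdarboux}. The scheme, a stopping time followed by a maximal inequality, is that of the Darboux theorem of Buczolich and Seuret \cite{BS} for local dimensions of measures.

For integers $m\ge1$ and closed cubes $J\subset U$, put $F_m(\xi)=\log|X(m)\xi|$ and $F_m(J)=\max_JF_m$. As $A$ is bounded, $\pi_A=\liminf F_m/m$. Clearly
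$$\pi_A\le p:=\liminf_m\frac1m\log\|X(m)\|.$$
An affine function $\phi$ satisfies $|\phi|\geq\ep\max_J|\phi|$ outside a subset of $J$ of relative volume at most $4n\ep$. Applying this to the component of $X(m)\xi$ along its largest value on $J$, we get
$$\mathrm{vol}\{\xi\in J:\ F_m(\xi)<F_m(J)-s\}\le4ne^{-s}\,\mathrm{vol}(J).$$
Hence there is $b=b(n)$ with the following two properties.
\begin{enumerate}
\item[(a)] If $J'\subset J$ has half the side of $J$, then $F_m(J')\ge F_m(J)-b$ for all $m$.
\item[(b)] Some interior point $\xi$ of $J$ satisfies $F_m(\xi)\ge F_m(J)-2\log m-b$ for all $m$.
\end{enumerate}
The point in (b) has $\pi_A(\xi)=p$, because $F_m(J)-\log\|X(m)\|$ is bounded. So $p=\sup\pi_A$, and this value is attained in $U$.

Let $a<\beta<p$. Take a cube $J_0\subset U$, a point $\xi_0$ given by (b), and $m_0$ such that $\xi=\xi_0$ satisfies
\begin{equation}\label{floor}
F_m(\xi)>\beta m-2\log m-2b
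\end{equation}
for all $m\ge m_0$. Suppose that $\xi_k$ is an interior point of $J_k$, that $\pi_A(\xi_k)=p$, and that $\xi_k$ satisfies \eqref{floor} for all $m\ge m_0$. Choose $T>m_0+k$ with $F_m(\xi_k)>\beta m$ for $m\ge T$. Then choose a cube $J\subset J_k$, centred at $\xi_k$, on which \eqref{floor} holds for $m_0\le m<T$. Pick $\eta\in J$ with $\pi_A(\eta)<\beta$, and apply repeatedly to $J$ the homothety of centre $\eta$ and ratio $1/2$.

The property ``$F_m(J')>\beta m$ for all $m\ge T$'' holds for $J'=J$, and fails for small enough cubes $J'$ containing $\eta$. Let $J_{k+1}$ be the first cube of the sequence for which it fails. There is $n_k\ge T$ with $F_{n_k}\le\beta n_k$ on $J_{k+1}$. By (a), $F_m(J_{k+1})>\beta m-b$ for all $m\ge T$. So the point $\xi_{k+1}\in J_{k+1}$ given by (b) satisfies \eqref{floor} for all $m\ge m_0$, and the induction continues.

The cubes $J_k$ shrink to a point $\xi$. It satisfies $F_m(\xi)\ge\beta m-2\log m-2b$ for all $m\ge m_0$, and $F_{n_k}(\xi)\le\beta n_k$ for all $k$. Therefore $\pi_A(\xi)=\beta$. \qed

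\end{document}
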